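\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\fR}{\mathbb{R}}
\newcommand{\fZ}{\mathbb{Z}}
\newcommand{\fC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\mathbin{\#}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\exend}{\hbox{}\nobreak\hfill\ensuremath{\lhd}}

\title{Spherical periods and strict quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

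\begin{document}

\begin{abstract}
We characterize, in terms of the symplectic areas of spheres, the sets of values of Planck's constant over which a closed symplectic manifold has a strict quantization of any given order at least two.
We also prove that an arbitrary symplectic manifold can be so quantized over an interval if and only if it is symplectically aspherical, which is the condition predicted by Weinstein's groupoid program, and that every closed symplectic manifold can be quantized to all orders by matrices along a suitable sequence.
For a symplectic symmetric space and its quotients, the only obstruction to quantization over an interval is a symplectic round sphere.
\end{abstract}

\maketitle

\section{Introduction}

Around 1990, Rieffel \cite{Rie89} introduced strict deformation quantization, in which the functions on a symplectic manifold are deformed into $C^*$-algebras, and Weinstein \cite{Wei91} proposed to build these algebras from the symplectic groupoid of the manifold.
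On a symmetric space, this program leads to a product whose phase is the symplectic area of a geodesic triangle \cite{Wei94}.
Such products were constructed on classes of solvable symmetric spaces in \cite{Bie02,BG} (see \cite{Bie26} for a recent account), and Voglaire \cite{Vog} determined the symmetric spaces in which the required midpoints and triangles exist and are unique.
These spaces are contractible, so that triangles have a well-defined area and Planck's constant $\hbar$ may take any value.
On a general manifold, the area of a contractible triangle is only defined up to the periods of the symplectic form on spheres, and the groupoid can be prequantized exactly when these periods lie in $2\pi\hbar\fZ$ \cite{WX,Cra,Haw08a}.

The program thus predicts which values of $\hbar$ are allowed.
But it only says when one construction works, and the question of which manifolds can be quantized at all \cite{Rie98} has had partial answers.
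Natsume, Nest and Peter \cite{NNP} quantized over an interval the closed manifolds with $\pi_2=0$ and exact fundamental group.
Li \cite{Li} showed that nothing obstructs a (non-Hermitian) quantization to first order in $\hbar$.
Hawkins \cite{Haw08b} then proved that the two-sphere cannot be quantized to second order over an interval.
For other manifolds, the obstructions known to us apply to operators of a prescribed local form, or rely on a finite trace \cite{KM,Fed}.
The main result of this paper is a necessary and sufficient condition, at every order from the second on, with no restriction on the $C^*$-algebras (see Theorems~\ref{thm:A} and \ref{thm:B}).
We then draw its consequences for closed manifolds and for symmetric spaces (see Theorems~\ref{thm:C} and \ref{thm:D}).

\medskip

Let $(X,\omega)$ be a connected symplectic manifold of dimension $2n>0$, and set $\cD=C_c^\infty(X)$.
In Darboux coordinates $z_j=x_j+iy_j$, our conventions are $\omega=\sum dx_j\wedge dy_j$ and $\{x_j,y_j\}=1$.
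A \emph{parameter set} is a subset $I\subset(0,1]$ accumulating at $0$, and all asymptotic statements refer to the limit $\hbar\to0$ in $I$.

Let $N\in\{1,2,\dots,\infty\}$.
A \emph{strict quantization of order $N$} over $I$ is a family of $C^*$-algebras $A_\hbar$ and of continuous linear maps $Q_\hbar:\cD\to A_\hbar$, for $\hbar\in I$, such that $Q_\hbar(\bar f)=Q_\hbar(f)^*$ and
\begin{enumerate}[label=(Q\arabic*),leftmargin=*]
\item \label{Q1} $\|Q_\hbar(f)\|\to\sup|f|$ for all $f\in\cD$;
\item \label{Q2} for all $f,g\in\cD$ and every finite $m\le N$,
\[
\Big\|Q_\hbar(f)Q_\hbar(g)-\sum_{j=0}^m\hbar^jQ_\hbar(C_j(f,g))\Big\|=o(\hbar^m).
\]
\end{enumerate}
Here $C_0(f,g)=fg$, the other $C_j$ are some bidifferential operators vanishing on constants, and $C_1(f,g)-C_1(g,f)=i\{f,g\}$.
This is the notion of order used in \cite{Haw08b}, with the usual locality of star products and the continuity of each $Q_\hbar$ added.
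The quantization is said to be \emph{continuous} if the norm of every noncommutative polynomial without constant term in the operators $Q_\hbar(f)$ is a continuous function of $\hbar\in I$.
Unlike \cite{Rie89}, we do not ask that $Q_\hbar$ be injective with image a subalgebra.
Our obstruction therefore covers quantizations with that property, but our existence statements do not assert it.

The standard examples are:
\begin{enumerate}[label=(Ex\arabic*),leftmargin=*]
\item Weyl's quantization of $\fR^{2n}$ and the noncommutative tori, with $I=(0,1]$;
\item the Berezin--Toeplitz quantization of a closed manifold whose periods lie in $2\pi\fZ$, with $I=\{1/k\mid k\geq1\}$ \cite{BMS,MM};
\item the quantizations of closed surfaces of higher genus over an interval \cite{KL,NN}.
\end{enumerate}

A function $F:I\to\fC$ \emph{has an expansion of order $m$} if $F(\hbar)=c_0+c_1\hbar+\dots+c_m\hbar^m+o(\hbar^m)$ for some constants $c_j$, and of order $\infty$ if this holds for every $m$.
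For $S\in\pi_2(X)$, we write $\omega(S)$ for the integral of $\omega$ over $S$.

\begin{thm}
\label{thm:A}
Let $I$ be a parameter set and $2\le N\le\infty$. Consider the conditions:
\begin{enumerate}[label=(\arabic*)]
\item $X$ has a strict quantization of order $N$ over $I$;
\item for every $S\in\pi_2(X)$, the function $\hbar\mapsto e^{i\omega(S)/\hbar}$ on $I$ has an expansion of order $N-2$.
\end{enumerate}
Then (1) implies (2). If $H_2(X;\fZ)$ is finitely generated, for instance if $X$ is closed, then (1) and (2) are equivalent.
\end{thm}

For $N=2$, condition (2) says that each $\omega(S)/2\pi\hbar$ converges modulo $\fZ$.
This is the prequantization condition for the groupoid, up to a shift independent of $\hbar$ and an error tending to zero.
Over an interval, no hypothesis on the homology is needed.

\begin{thm}
\label{thm:B}
For any connected symplectic manifold $X$, the following are equivalent:
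\begin{enumerate}[label=(\arabic*)]
\item $X$ has a strict quantization of order $2$ over some interval $(0,\hbar_0]$;
\item $X$ has a strict quantization of infinite order over $(0,1]$;
\item $\omega(S)=0$ for all $S\in\pi_2(X)$.
\end{enumerate}
If $\pi_1(X)$ is an exact group, the quantization in (2) can be chosen continuous.
\end{thm}

We do not know whether the exactness of $\pi_1(X)$ can be removed from the last assertion.
In the opposite direction, if the parameter set may be chosen freely, then every closed manifold can be quantized, however irrational its periods.

\begin{thm}
\label{thm:C}
Every closed symplectic manifold has a strict quantization of infinite order, over some sequence $\hbar_k\to0$, in which all the $A_\hbar$ are matrix algebras.
\end{thm}

Our last theorem returns to symmetric spaces.
A \emph{symplectic symmetric space} is a symmetric space with a symplectic form preserved by all the symmetries.
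Following \cite{Vog}, it is called \emph{(strongly) exponential} if its exponential map is a diffeomorphism or, equivalently, if any two points have a unique midpoint.

\begin{thm}
\label{thm:D}
Let $M$ be a simply connected symplectic symmetric space, let $\Gamma$ be a discrete group of automorphisms acting freely and properly on it, and set $X=\Gamma\backslash M$. The following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $X$ has a strict quantization of order $2$ over some interval $(0,\hbar_0]$;
\item $X$ has a continuous strict quantization of infinite order over $(0,1]$;
\item the symplectic form of $M$ is exact;
\item no symmetric subspace of $M$ isomorphic to the round two-sphere is symplectic.
\end{enumerate}
They hold whenever $M$ is exponential.
\end{thm}

The obstruction is obtained by moving a Darboux chart around a sphere with Hamiltonian flows, and computing the holonomy of the quantized flows on the ground state of a local harmonic oscillator.
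The geometry behind this is that of Weinstein's action integral \cite{Wei89}.
That quantized flows form an approximate representation was used for Toeplitz operators by Charles and Polterovich \cite{CP}, and ladder operators were used for the sphere in \cite{Haw08b,IKP}.
The new point is that, on any manifold, the axioms alone produce a ground state together with its asymptotic expansion.
For existence, we use a line bundle on the universal cover, an idea found in \cite{Gro,NNP}, and a variant of the kernel calculus of Ma--Marinescu and Charles \cite{MM,Cha,KMM}.
We develop the latter from scratch, since we need $\hbar$ and the subprincipal curvature to vary continuously.

Section~\ref{sec:obstruction} proves the necessity in Theorem~\ref{thm:A}.
Section~\ref{sec:existence} proves the sufficiency and Theorems~\ref{thm:B} and \ref{thm:C}, and Section~\ref{sec:symmetric} proves Theorem~\ref{thm:D}.

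\section{Ground states and spherical periods}
\label{sec:obstruction}

Throughout this section, $Q=Q_\hbar$ is a strict quantization of $X$ of finite order $N\ge2$ over $I$, and each $A_\hbar$ is represented faithfully on a Hilbert space.

We adjoin a new unit to $\cD$, even if $X$ is compact, and view $\cD^+=\cD\oplus\fC\one$ as an algebra of functions on $X^+=X\sqcup\{\infty\}$.
We set $Q(\one)=\Id$.
We then extend $Q$ and the $C_j$ to $\cA=\cD^+[\hbar]$ by $\fC[\hbar]$-linearity, and define
\[
f\star g=\sum_{j=0}^N\hbar^jC_j(f,g),\qquad
[f,g]_\star=\frac{f\star g-g\star f}{i\hbar}=\{f,g\}+O(\hbar).
\]
No associativity of $\star$ will be used.
Since the $C_j$ with $j\geq1$ vanish on constants, the axioms give
\begin{equation}
\label{eq:basic}
Q(f)=O(1),\qquad Q(f)Q(g)=Q(f\star g)+o(\hbar^N)\qquad(f,g\in\cA).
\end{equation}
A subset of $\cA$ is \emph{bounded} if its elements have bounded degree and their coefficients lie in a bounded subset of $\cD^+$.

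\begin{lem}
\label{lem:uniform}
The estimates \eqref{eq:basic} are uniform on bounded sets, and $\overline{f\star g}=\bar g\star\bar f$.
In particular, $[f,g]_\star$ is real if $f$ and $g$ are.
\end{lem}
\begin{proof}
A bounded subset of $\cD$ is relatively compact in the Fr\'echet space of functions supported in some compact set.
Along any sequence $\hbar_k\to0$ in $I$, the continuous linear maps $Q$ are pointwise bounded, and the continuous bilinear maps $\hbar^{-N}(Q(f)Q(g)-Q(f\star g))$ tend pointwise to zero.
By the Banach--Steinhaus theorem both families are equicontinuous, which gives the uniformity.
By \ref{Q1}, an element $f\in\cD[\hbar]$ of degree at most $N$ with $Q(f)=o(\hbar^N)$ is zero.
The second assertion now follows by taking adjoints in \ref{Q2}.
\end{proof}

Fix a point $x_0\in X$ and Darboux coordinates $z_1,\dots,z_n$ centered at $x_0$, cut off so as to belong to $\cD$.
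Given positive numbers $\kappa_1,\dots,\kappa_n$, choose $c>0$ and a real function $\chi\in\cD$ such that $h=c\one-\chi^2$ is positive on $X^+\setminus\{x_0\}$ and
\begin{equation}
\label{eq:h}
h=\tfrac12\sum_j\kappa_j|z_j|^2\quad\text{near $x_0$.}
\end{equation}
Let $\lambda=\lambda_\hbar$ be the minimum of the spectrum of $Q(h)$.
Since $Q(h)=c-Q(\chi)^2+O(\hbar)$ and $\|Q(\chi)\|^2\to c$, we have $\lambda\to0$.
Choose unit vectors $\psi=\psi_\hbar$ such that
\begin{equation}
\label{eq:ground}
Q(h)\psi=\lambda\psi+o(\hbar^N),
\end{equation}
and set $\mu(g)=\langle Q(g)\psi,\psi\rangle$ for $g\in\cA$.

\begin{lem}
\label{lem:local}
If $g\in\cA$ vanishes on an open neighborhood $U$ of $x_0$, then $Q(g)\psi=o(\hbar^N)$.
For fixed $U$, this is uniform for $g$ in a bounded set.
\end{lem}
\begin{proof}
The function $h$ has a positive lower bound outside $U$.
For small $\hbar$, the elements $g'=g/(h-\lambda)$, extended by zero on $U$, therefore form a bounded set.
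By Lemma~\ref{lem:uniform},
\[
Q(g)\psi=Q(g')(Q(h)-\lambda)\psi+\hbar\,Q(g'')\psi+o(\hbar^N),
\qquad g''=-\sum_{j=1}^N\hbar^{j-1}C_j(g',h).
\]
The first term is $o(\hbar^N)$ by \eqref{eq:ground}, and the $g''$ again form a bounded set of elements vanishing on $U$.
Repeating the argument $N+1$ times gives the result.
\end{proof}

\begin{lem}
\label{lem:annihilators}
There exist $\hat z_1,\dots,\hat z_n\in\cA$ with $\hat z_j\equiv z_j$ modulo $\hbar$ and $Q(\hat z_j)\psi=o(\hbar^{N-1})$.
\end{lem}
\begin{proof}
Set $D=i[h,\cdot\,]_\star$ and $D_0=i\{h,\cdot\,\}$.
Near $x_0$, we have $D_0z_j=-\kappa_jz_j$ and $D_0\bar z^\alpha=(\kappa\cdot\alpha)\bar z^\alpha$ for every multi-index $\alpha$.
We first construct $\hat z_j$ and $u_{jl}\in\cA$ such that
\begin{equation}
\label{eq:ladder}
(D+\kappa_j)\hat z_j-\hbar\sum_lu_{jl}\star\hat z_l\equiv0\pmod{\hbar^N}\quad\text{near $x_0$.}
\end{equation}
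Modulo $\hbar$, take $\hat z_j=z_j$ and $u_{jl}=0$.
Assume that the left hand side is $\hbar^mr_j$ modulo $\hbar^{m+1}$ near $x_0$, with $1\le m<N$.
Since $\kappa\cdot\alpha+\kappa_j>0$, the operator $D_0+\kappa_j$ is invertible on formal power series in $\bar z$.
By Borel's lemma, there is thus $p_j\in\cD$ such that the Taylor series of $r_j+(D_0+\kappa_j)p_j$ at $x_0$ lies in the ideal generated by $z_1,\dots,z_n$.
A function which is flat at $x_0$ is a smooth multiple of $\sum\bar z_lz_l$.
Hence, by Borel's lemma again, there are $g_{jl}\in\cD$ with
\[
r_j+(D_0+\kappa_j)p_j=\sum_lg_{jl}z_l\quad\text{near $x_0$.}
\]
Adding $\hbar^mp_j$ to $\hat z_j$ and $\hbar^{m-1}g_{jl}$ to $u_{jl}$ gives the congruence modulo $\hbar^{m+1}$.
This proves \eqref{eq:ladder}.

Now set $\xi_j=Q(\hat z_j)\psi$.
By \eqref{eq:basic} and \eqref{eq:ground}, $(Q(h)-\lambda)\xi_j=\hbar\,Q(D\hat z_j)\psi+o(\hbar^N)$.
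With \eqref{eq:ladder} and Lemma~\ref{lem:local}, this becomes
\[
(Q(h)-\lambda+\hbar\kappa_j)\,\xi_j=\hbar^2\sum_lQ(u_{jl})\xi_l+o(\hbar^N).
\]
As $Q(h)-\lambda\ge0$, the norm of the left hand side is at least $\hbar\kappa_j\|\xi_j\|$.
Therefore $\max_j\|\xi_j\|\le O(\hbar)\max_j\|\xi_j\|+o(\hbar^{N-1})$, and the lemma follows.
\end{proof}

\begin{prop}
\label{prop:state}
For every $g\in\cA$, the function $\mu(g)$ has an expansion of order $N-1$.
The function $\lambda/\hbar$ has an expansion of order $N-2$.
\end{prop}
\begin{proof}
Let $g\in\cD^+$.
By Hadamard's lemma, $g=g(x_0)+\sum(a_jz_j+\bar z_jb_j)$ near $x_0$, for some $a_j,b_j\in\cD$.
There is thus $g'\in\cA$ such that
\[
g=g(x_0)\one+\sum_j\big(a_j\star\hat z_j+\overline{\hat z_j}\star b_j\big)+\hbar g'\quad\text{near $x_0$.}
\]
Since $Q(\overline{\hat z_j})=Q(\hat z_j)^*$, Lemmas~\ref{lem:local} and \ref{lem:annihilators} give
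\[
\mu(g)=g(x_0)+\hbar\,\mu(g')+o(\hbar^{N-1}).
\]
By induction on $m\le N-1$, it follows that $\mu(g)$ has an expansion of order $m$ for every $g\in\cA$.
Finally $\lambda=\mu(h)+o(\hbar^N)$, and the constant term of $\mu(h)$ is $h(x_0)=0$.
\end{proof}

We next sweep a sphere by Hamiltonian flows.
The Hamiltonian vector field $X_H$ of $H$ is given by $X_Hf=\{f,H\}$, so that $\omega(X_H,\cdot)=dH$.
We write $c_1$ for the first Chern class of $(X,\omega)$.

\begin{lem}
\label{lem:sweep}
Let $S\in\pi_2(X,x_0)$ satisfy $c_1(S)=0$ or $|c_1(S)|\ge n$.
Then there exist positive numbers $\kappa_j$, an integer $\nu\in\{-1,0,1\}$, and a smooth family of real functions $H_{t,s}\in\cD$, for $(t,s)\in[0,1]^2$, supported in a common compact set, with the following properties.
We have $H_{t,0}=H_{t,1}=0$, and the solution $K_{t,s}$ of
\begin{equation}
\label{eq:flat}
\partial_tK=\partial_sH+\{H,K\},\qquad K_{0,s}=0,
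\end{equation}
satisfies $K_{1,s}=a(s)+\nu h$ on a fixed neighborhood of $x_0$, where $h$ is as in \eqref{eq:h} and $\int_0^1a(s)\,ds=-\omega(S)$.
\end{lem}
\begin{proof}
Represent $S$ by a smooth map $\gamma:[0,1]^2\to X$ equal to $x_0$ near the boundary, and let $\phi$ be our Darboux chart, seen as an embedding of a ball of $\fC^n$ into $X$.
Trivialize $\gamma^*TX$ by symplectic frames $E_{t,s}$ which are equal to $d\phi_0$ on the three sides $t=0$, $s=0$ and $s=1$.
On the fourth side, $E_{1,s}=d\phi_0\circ u_s$ for a loop $u$ in the symplectic group, of degree $\pm c_1(S)$.
If $\kappa_j=2\pi k_j$ with positive integers $k_j$, the flow of $\nu h$ near $x_0$ is the loop $z_j\mapsto e^{-2\pi i\nu k_js}z_j$, of degree $-\nu\sum k_j$.
By the hypothesis on $c_1(S)$, we can choose $\nu$ and the $k_j$ so that the two degrees agree.
After changing the trivialization, we may then assume that $u_s$ is this flow.

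Choose a Riemannian metric which is Euclidean near $x_0$ in the chart $\phi$.
Apply Moser's proof of the Darboux theorem to the maps $\exp_{\gamma(t,s)}\circ E_{t,s}$.
It gives a smooth family of symplectic embeddings $\phi_{t,s}$ of a small ball, with $\phi_{t,s}(0)=\gamma(t,s)$, and it does not modify the maps which are already symplectic.
Thus $\phi_{t,s}=\phi$ on the three sides, and $\phi_{1,s}=\phi\circ u_s$.

The vector field $\partial_t\phi_{t,s}\circ\phi_{t,s}^{-1}$ is Hamiltonian on the image of the ball.
Let $H_{t,s}$ be its Hamiltonian vanishing at $\gamma(t,s)$, multiplied by $\theta\circ\phi_{t,s}^{-1}$, where $\theta$ is a fixed cutoff function equal to $1$ on a smaller ball.
Then $H_{t,0}=H_{t,1}=0$.
The flow $\varphi_{t,s}$ of $H$ in the variable $t$ satisfies $\varphi_{t,s}\circ\phi=\phi_{t,s}$ on the smaller ball.
Equation \eqref{eq:flat} is the standard formula for the Hamiltonian $K_{t,s}$ which generates $s\mapsto\varphi_{t,s}$ (see \cite{Ban}).
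Near $x_0$, the map $\varphi_{1,s}$ is the time $s$ flow of $\nu h$, so that $K_{1,s}=a(s)+\nu h$ there, with $a(s)=K_{1,s}(x_0)$.

Finally, \eqref{eq:flat} reads $\partial_t(K\circ\varphi)=(\partial_sH)\circ\varphi$.
Differentiating $H_{t,s}(\gamma(t,s))=0$ in $s$ gives $(\partial_sH)(\gamma)=-\omega(\partial_t\gamma,\partial_s\gamma)$.
Hence $a(s)=-\int_0^1\omega(\partial_t\gamma,\partial_s\gamma)\,dt$.
\end{proof}

Let $H$ and $K$ be as in Lemma~\ref{lem:sweep}.
We define $\tilde K=\sum_{j<N}\hbar^jK^j$, with $K^0=K$, by
\begin{equation}
\label{eq:qflat}
\partial_t\tilde K\equiv\partial_sH+[H,\tilde K]_\star\pmod{\hbar^N},\qquad\tilde K_{0,s}=0.
\end{equation}
This is a triangular system of transport equations along the flow of $H$.
Its solution is a smooth family of elements of $\cD[\hbar]$, supported in a common compact set, and it is real by Lemma~\ref{lem:uniform}.
All the estimates below are uniform in $t$ and $s$, by the same lemma.

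\begin{lem}
\label{lem:loop}
There is a smooth family of unitary operators $V_s$, for $s\in[0,1]$, such that $V_0=V_1=\Id$ and
\[
i\hbar\,\partial_sV_s=Q(\tilde K_{1,s})V_s+o(\hbar^{N-1}).
\]
\end{lem}
\begin{proof}
Let $U_{t,s}$ be the unitary solution of $i\hbar\,\partial_tU=Q(H)U$ with $U_{0,s}=\Id$, and set $V_s=U_{1,s}$.
As $H$ vanishes for $s=0$ and $s=1$, we have $V_0=V_1=\Id$.
The operator $R=i\hbar\,\partial_sU-Q(\tilde K)U$ vanishes for $t=0$, and
\[
i\hbar\,\partial_tR=Q(H)R+\Big([Q(H),Q(\tilde K)]+i\hbar\,Q(\partial_sH-\partial_t\tilde K)\Big)U.
\]
The term in parentheses is $o(\hbar^N)$ by \eqref{eq:basic} and \eqref{eq:qflat}.
Hence $\partial_t(U^*R)=o(\hbar^{N-1})$, and $R=o(\hbar^{N-1})$.
\end{proof}

\begin{thm}
\label{thm:necessary}
For every $S\in\pi_2(X)$, the function $e^{i\omega(S)/\hbar}$ has an expansion of order $N-2$.
\end{thm}
\begin{proof}
The classes $S$ with this property form a subgroup of $\pi_2(X,x_0)$.
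Since $S=(n+1)S-nS$, we may assume that $c_1(S)=0$ or $|c_1(S)|\ge n$.
Apply Lemma~\ref{lem:sweep}, and let $\psi$, $\lambda$ and $\mu$ be attached to the resulting function $h$.
We write $K_s$ and $\tilde K_s$ for $K_{1,s}$ and $\tilde K_{1,s}$.
By \eqref{eq:ground} and Lemma~\ref{lem:local},
\begin{equation}
\label{eq:eigen}
Q(K_s)\psi=(a(s)+\nu\lambda)\psi+o(\hbar^N).
\end{equation}

Define $\rho_s=\sum_{j\le N-2}\hbar^j\rho_s^j\in\cA$ by
\[
i\hbar\,\partial_s\rho_s\equiv\tilde K_s\star\rho_s-\rho_s\star K_s\pmod{\hbar^N},\qquad\rho_0=\one.
\]
This is again a triangular system of transport equations.
Indeed, the coefficient of $\hbar^0$ vanishes, and that of $\hbar^{j+1}$ expresses $\partial_s\rho^j-\{K,\rho^j\}+iK^1\rho^j$ in terms of $\rho^0,\dots,\rho^{j-1}$.
Set
\[
\eta_s=\exp\Big(-\frac i\hbar\int_0^s(a(s')+\nu\lambda)\,ds'\Big)\,Q(\rho_s)\psi.
\]
By \eqref{eq:basic} and \eqref{eq:eigen}, we have $i\hbar\,\partial_s\eta_s=Q(\tilde K_s)\eta_s+O(\hbar^N)$.
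Since $Q(\tilde K_s)$ is self-adjoint, Lemma~\ref{lem:loop} gives $\partial_s(V_s^*\eta_s)=o(\hbar^{N-2})$.
As $V_0=V_1=\Id$ and $\eta_0=\psi$, we obtain $\eta_1=\psi+o(\hbar^{N-2})$.
Taking the scalar product with $\psi$ and using $\int_0^1a=-\omega(S)$, we find
\[
e^{-i\omega(S)/\hbar}=e^{-i\nu\lambda/\hbar}\,\mu(\rho_1)+o(\hbar^{N-2}).
\]
The right hand side has an expansion of order $N-2$ by Proposition~\ref{prop:state}.
\end{proof}

\section{Geodesic triangles and Toeplitz operators}
\label{sec:existence}

In this section, we fix a compatible almost complex structure on $X$, with its Riemannian metric and volume $dy$, and closed real two-forms $\beta_1,\dots,\beta_r$, where $r=0$ is allowed.
For $\hbar\in(0,1]$ and $\tau\in\fR^r$, set
\[
B=\hbar^{-1}\omega+\sum_j\tau_j\beta_j,\qquad\eps=\sqrt\hbar.
\]
We also fix a covering $\hat X\to X$, and call $(\hbar,\tau)$ \emph{integral} if the periods of $B$ on $\hat X$ lie in $2\pi\fZ$.
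In that case, choose a Hermitian line bundle $L\to\hat X$ with a unitary connection of curvature $iB$.
For nearby points $x,y\in\hat X$, let $P_{xy}:L_y\to L_x$ be the parallel transport along the short geodesic.
For a small geodesic triangle $\triangle xyz$, we have
\begin{equation}
\label{eq:triangle}
P_{xy}P_{yz}=\exp\Big(i\int_{\triangle xyz}B\Big)P_{xz}.
\end{equation}

Let $\zeta:X\times X\to[0,1]$ be a smooth symmetric function, equal to $1$ near the diagonal and properly supported.
We take its support so small that $x,y,z$ lie in a strongly convex ball whenever $(x,y)$ and $(y,z)$ are in $\supp\zeta$.
We lift $\zeta$ to a neighborhood of the diagonal of $\hat X$.

Let $\cK$ be the space of \emph{symbols}: the smooth functions $k(\eps,\tau,x,v)$ on $[-1,1]\times\fR^r\times TX$ which, with all their derivatives, decrease rapidly in $v\in T_xX$, locally uniformly in the other variables.
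Let $\cS$ be the subspace of symbols independent of $\eps$.
By Borel's lemma, the Taylor series at $\eps=0$ maps $\cK$ onto $\cS[[\eps]]$.
A symbol is \emph{even} if it is invariant under $(\eps,v)\mapsto(-\eps,-v)$.
For integral $(\hbar,\tau)$, we let $\Op(k)$ be the operator on sections of $L$ with kernel
\[
(2\pi\hbar)^{-n}\,\zeta(x,y)\,k(\eps,\tau,x,\eps^{-1}\log_xy)\,P_{xy},
\]
where $\log_x$ is the local inverse of $\exp_x$.
Operator norms are taken on $L^2(\hat X,L)$.
All estimates will be uniform for integral $(\hbar,\tau)$ with $\tau$ in a compact set.
We omit $\eps$ and $\tau$ from the arguments of symbols.

If $k$ has compact support in $x$ and vanishes to order $j$ at $\eps=0$, then the integrals of the modulus of this kernel in $x$ and in $y$ are $O(\eps^j)$.
By Schur's test,
\begin{equation}
\label{eq:schur}
\|\Op(k)\|=O(\eps^j).
\end{equation}

\begin{lem}
\label{lem:calculus}
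There are operations $k\hs l$ and $k^\dagger$ on $\cK$ such that, if $k$ has compact support in $x$, then up to $O(\hbar^\infty)$,
\[
\Op(k)\Op(l)=\Op(k\hs l),\qquad\Op(l)\Op(k)=\Op(l\hs k),\qquad\Op(k)^*=\Op(k^\dagger).
\]
They preserve even symbols, and make $\cS[[\eps]]$ an associative $*$-algebra over $\fC[[\eps]]$, each Taylor coefficient involving finitely many derivatives in $x$.
At $\eps=0$, they reduce to $k^\dagger(x,v)=\overline{k(x,-v)}$ and to the twisted convolution
\[
(k\hs_0l)(x,w)=(2\pi)^{-n}\int_{T_xX}k(x,v)\,l(x,w-v)\,e^{\frac i2\omega(v,w)}\,dv.
\]
\end{lem}
\begin{proof}
Write $y=\exp_x(\eps v)$ and $z=\exp_x(\eps w)$, and let $J_x$ be the Jacobian of $\exp_x$.
By \eqref{eq:triangle}, the kernel of $\Op(k)\Op(l)$ at $(x,z)$ is $(2\pi\hbar)^{-n}(k\hs l)(x,w)P_{xz}$, where
\[
(k\hs l)(x,w)=(2\pi)^{-n}\int\zeta(x,y)\zeta(y,z)\,k(x,v)\,l(y,\eps^{-1}\log_yz)\,e^{i\int_{\triangle xyz}B}J_x(\eps v)\,dv,
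\]
and the integrand is zero unless $\eps v=\log_xy$ and $\eps w=\log_xz$.
As functions of $(\log_xy,\log_xz)$, the vector $\log_yz$ vanishes at the origin and $\int_{\triangle xyz}\omega$ vanishes there to second order.
Hence
\[
\eps^{-1}\log_yz\qquad\text{and}\qquad\int_{\triangle xyz}B
\]
extend smoothly to $\eps=0$, where their values are $w-v$ and $\frac12\omega(v,w)$.
On the support of the integrand, all their derivatives grow polynomially in $(v,w)$, and $|w|\le|v|+|\eps^{-1}\log_yz|$.
It follows that $k\hs l\in\cK$.
Inserting the factor $\zeta(x,z)$ in the kernel changes it by $O(\hbar^\infty)$, in the sense of Schur's test.
In the same way, the adjoint is given by $k^\dagger(x,v)=\zeta(x,y)\overline{k(y,\eps^{-1}\log_yx)}$.

The assertions on parity and on Taylor coefficients can be read from these formulas.
The identities of an associative $*$-algebra are local in $x$.
On a small ball every $(\hbar,\tau)$ is integral and the kernel determines the Taylor series of the symbol, so these identities are inherited from the operators.
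\end{proof}

Composing with multiplication operators likewise makes $\cS[[\eps]]$ a bimodule over $C^\infty(X)$, compatibly with $\hs$ and with parity.
Here $fk$ has symbol $f(x)k(x,v)$, and $kf$ has symbol $k(x,v)f(\exp_x\eps v)$, expanded in $\eps$.

Let $e(x,v)=e^{-|v|^2/4}$ and $\langle k\rangle=(2\pi)^{-n}\int_{T_xX}k\,e\,dv$.
In the Schr\"odinger representation of the twisted convolution, $e$ is the projection onto the vacuum \cite[Chapter~1]{Fol}, so that
\begin{equation}
\label{eq:vacuum}
e\hs_0e=e,\qquad e\hs_0k\hs_0e=\langle k\rangle\,e.
\end{equation}
In $\cS[[\eps]]$, we have $e^\dagger=e$ and $e\hs e-e=O(\eps)$.
As in \cite{Fed}, the formula
\[
p=\tfrac12+\big(e-\tfrac12\big)\hs\big(1+4(e\hs e-e)\big)^{-1/2},
\]
in which the unit cancels, then defines an even self-adjoint idempotent $p=e+O(\eps)$ of $\cS[[\eps]]$.
We set $q(f)=p\hs fp=fe+O(\eps)$.

\begin{lem}
\label{lem:star}
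There are bidifferential operators $C_j^\tau$, with coefficients smooth in $(\tau,x)$, such that
\[
q(f)\hs q(g)=\sum_{j\ge0}\hbar^jq(C_j^\tau(f,g)).
\]
We have $C_0^\tau(f,g)=fg$, and the other $C_j^\tau$ vanish on constants.
The operator $C_1^\tau$ does not depend on $\tau$, and its antisymmetric part is given by $C_1^\tau(f,g)-C_1^\tau(g,f)=i\{f,g\}$.
\end{lem}
\begin{proof}
Let $k=\eps^jk_j+O(\eps^{j+1})$ be even, with $k=p\hs k\hs p$.
Then $k_j=\langle k_j\rangle e$ by \eqref{eq:vacuum}.
If $j$ is odd, $k_j$ is odd in $v$ and therefore vanishes.
If $j$ is even, $k-\hbar^{j/2}q(\langle k_j\rangle)$ has the same properties as $k$ and is $O(\eps^{j+1})$.
By induction, $k=\sum\hbar^jq(f_j)$ for unique smooth functions $f_j$ of $(\tau,x)$.
Applied to $k=q(f)\hs q(g)$, this procedure yields the $C_j^\tau$, which are bidifferential by Lemma~\ref{lem:calculus}.
For $j\geq1$ they vanish on constants, because $q(1)=p$.

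Since $p$ is idempotent, we have
\[
q(fg)-q(f)\hs q(g)=p\hs(pf-fp)\hs(gp-pg)\hs p,
\]
and $pf-fp=\eps\,df(v)e+O(\eps^2)$.
Hence $C_1^\tau(f,g)=\langle(df\,e)\hs_0(dg\,e)\rangle$, which does not depend on $\tau$.
In unitary coordinates on $T_xX$, this is the Gaussian integral
\[
(2\pi)^{-2n}\iint df(v)\,dg(u)\,e^{-\frac12(|v|^2+|u|^2+\sum v_j\bar u_j)}\,du\,dv=-2\sum_j\frac{\partial f}{\partial\bar z_j}\frac{\partial g}{\partial z_j},
\]
and the last assertion follows.
\end{proof}

Choose a symbol in $\cK$ with Taylor series $p$, and let $\Pi$ be the corresponding operator.
For $f\in\cD$, lifted to $\hat X$, and for integral $(\hbar,\tau)$, we define the \emph{Toeplitz operator}
\[
T(f)=T_{\hbar,\tau}(f)=\Pi^*f\,\Pi.
\]
Since $\zeta$ is properly supported, only the values of the symbol over a compact subset of $X$ are involved.
Thus $T$ is a continuous linear map from $\cD$ to the bounded operators, with $T(\bar f)=T(f)^*$, and it is uniformly bounded on bounded subsets of $\cD$.

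\begin{prop}
\label{prop:toeplitz}
For all $f,g\in\cD$ and all $m$, we have $\|T(f)\|\to\sup|f|$ and
\[
T(f)T(g)=\sum_{j=0}^m\hbar^jT(C_j^\tau(f,g))+O(\hbar^{m+1}).
\]
\end{prop}
\begin{proof}
Up to $O(\hbar^\infty)$, the operator $T(f)$ has a symbol with Taylor series $q(f)$.
The product formula therefore follows from \eqref{eq:schur} and Lemmas~\ref{lem:calculus} and \ref{lem:star}.

If $c>\sup|f|$, then $g=c-(c^2-|f|^2)^{1/2}$ belongs to $\cD$, and the product formula gives
\[
T(f)^*T(f)+(c-T(g))^2=c^2+O(\hbar).
\]
Hence $\limsup\|T(f)\|\le\sup|f|$.
Conversely, let $y\in\hat X$, and let $u$ be the section obtained by applying $(2\pi\hbar)^{n/2}\Pi(\cdot,y)$ to a unit vector of $L_y$.
Then $\|u\|^2\to(2\pi)^{-n}\int e^2\,dv=1$.
The section $T(f)u$ is obtained in the same way from the kernel of $T(f)\Pi$, whose symbol is $fe+O(\eps)$.
Hence $\|T(f)u\|\to|f(y)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
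The implication (1)$\Rightarrow$(2) is Theorem~\ref{thm:necessary}, applied to every finite order if $N=\infty$.

Assume (2), and assume that $H_2(X;\fZ)$ is finitely generated.
The image of $\pi_2(X)$ in $H_2(X;\fR)$ is then a discrete subgroup.
Let $S_1,\dots,S_r$ be a basis of it, and choose the forms $\beta_j$ so that $\beta_j(S_l)=\delta_{jl}$.
Choose bounded functions $\tau_j:I\to\fR$ such that
\begin{equation}
\label{eq:tau}
e^{i\tau_j(\hbar)}=e^{-i\omega(S_j)/\hbar}.
\end{equation}
Using a branch of the logarithm near the limit of the right hand side, we can arrange that $\tau_j$ has an expansion of order $N-2$.
Let $\hat X$ be the universal cover.
By the Hurewicz theorem every class in $H_2(\hat X;\fZ)$ is spherical, so $(\hbar,\tau(\hbar))$ is integral for all $\hbar\in I$.

Set $Q_\hbar=T_{\hbar,\tau(\hbar)}$, and let $A_\hbar$ be the $C^*$-algebra generated by its image.
Axiom \ref{Q1} holds by Proposition~\ref{prop:toeplitz}.
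In the product formula of that proposition, the terms $j=0,1$ do not depend on $\tau$.
In the terms $j\ge2$, substitute the expansion of $\tau(\hbar)$ into the Taylor expansion of $C_j^\tau$.
For finite $N$, the error is $\hbar^j\,o(\hbar^{N-2})=o(\hbar^N)$ in $\cD$, and collecting powers of $\hbar$ gives \ref{Q2}.
For $N=\infty$, the same argument applies at every finite order.
\end{proof}

\begin{prop}
\label{prop:continuous}
Assume that $\omega$ vanishes on $\pi_2(X)$, take $r=0$, and let $\hat X$ be the universal cover.
Then $T_\hbar$ is a strict quantization of infinite order over $(0,1]$.
It is continuous if $\Gamma=\pi_1(X)$ is exact.
\end{prop}
\begin{proof}
We have $\omega=d\alpha$ on $\hat X$.
Every $\hbar$ is thus integral, with $L$ the trivial bundle and connection $d+i\alpha/\hbar$, and the first assertion follows from Proposition~\ref{prop:toeplitz}.

The second assertion is the usual localization of norms on exact groups.
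Let $W=W_\hbar$ be a polynomial without constant term in the operators $T_\hbar(f)$.
Its kernel is continuous in $(\hbar,x,y)$, and is supported over $C\times C$ for a fixed compact set $C\subset X$.
Let $F\subset\hat X$ be a relatively compact Borel set projecting bijectively onto $C$.
Then $W$ is a block matrix $(W_{\gamma\gamma'})$ on $\bigoplus_{\gamma\in\Gamma}L^2(\gamma F)$, whose blocks vanish unless $\gamma^{-1}\gamma'$ lies in a fixed finite set $\Sigma$.
Moreover, each deck transformation lifts to a connection-preserving automorphism of $L$, which commutes with $W$.

Let $\delta>0$.
By \cite{Oza}, the exactness of $\Gamma$ provides a finite set $E\subset\Gamma$ and unit vectors $\xi_\gamma\in\ell^2(\Gamma)$, supported in $\gamma E$, such that $\|\xi_\gamma-\xi_{\gamma'}\|<\delta$ whenever $\gamma^{-1}\gamma'\in\Sigma$.
For $g\in\Gamma$, let $D_g$ be the operator of multiplication by $\xi_\gamma(g)$ on each $L^2(\gamma F)$.
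Then $\sum_gD_g^*D_g=\Id$, and
\[
\Big\|W-\sum_gD_g^*WD_g\Big\|\le\delta\,|\Sigma|\,\|W\|.
\]
Each $D_g$ is supported in $gE^{-1}F$, and the compression of $W$ to this set is unitarily equivalent to its compression $W^E$ to $E^{-1}F$.
Therefore
\[
(1-\delta|\Sigma|)\,\|W_\hbar\|\le\|W_\hbar^E\|\le\|W_\hbar\|.
\]
Since $E^{-1}F$ is relatively compact, $\|W_\hbar^E\|$ is continuous in $\hbar$.
Letting $\delta\to0$ shows that $\|W_\hbar\|$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implication (2)$\Rightarrow$(1) is trivial.
If (1) holds, then by Theorem~\ref{thm:necessary} each $e^{i\omega(S)/\hbar}$ has a limit along an interval, which forces $\omega(S)=0$.
The implication (3)$\Rightarrow$(2) and the last assertion are Proposition~\ref{prop:continuous}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $S_1,\dots,S_r$ now be a basis of $H_2(X;\fZ)$ modulo torsion, let $\beta_j$ be dual forms, and take $\hat X=X$.
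Let $v=(\omega(S_j))_j\in\fR^r$, and let $\mathbb T$ be the closure of $\fR v$ in $\fR^r/2\pi\fZ^r$.
Each half-line $\{tv\mid t>k\}$ is dense in $\mathbb T$.
Hence the sets
\[
\{\theta\in\mathbb T\mid\operatorname{dist}(\theta,tv)<e^{-t}\text{ for some }t>k\},\qquad k\ge1,
\]
are open and dense, and by Baire's theorem they have a common point $\theta$.
We obtain a sequence $\hbar_k=1/t_k\to0$ along which $v/\hbar=\theta+O(\hbar^\infty)$ modulo $2\pi\fZ^r$.
Along this sequence, \eqref{eq:tau} has a solution $\tau(\hbar)$ which is constant up to $O(\hbar^\infty)$.
As in the proof of Theorem~\ref{thm:A}, the maps $T=T_{\hbar,\tau(\hbar)}$ form a strict quantization of infinite order.

Since $X$ is closed, $T(1)$ is a compact self-adjoint operator, and both $T(1)T(f)$ and $T(f)T(1)$ are equal to $T(f)+O(\hbar^\infty)$.
The spectral projection $P$ of $T(1)$ for $[\frac12,\infty)$ thus has finite rank, and $P=T(1)+O(\hbar^\infty)$.
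The matrices $Q_\hbar(f)=PT(f)P=T(f)+O(\hbar^\infty)$ give the required quantization.
\end{proof}

\begin{ex}
On the sphere of area $2\pi$, a parameter set carries a quantization of order $2$ exactly when $1/\hbar$ converges modulo $\fZ$.
For each integer $m\ge0$, the set defined by $1/\hbar=k+k^{-m-1/2}$, $k\geq1$, carries a quantization of order $m+2$ but none of order $m+3$.
On the other hand, $C_1^\tau$ does not depend on $\tau$, so any bounded solution of \eqref{eq:tau} gives a quantization of order $1$.
Every closed symplectic manifold thus has one over $(0,1]$, and the hypothesis $N\ge2$ cannot be dropped.
\exend
\end{ex}

\begin{ex}
Let $X=S^2\times S^2$, with factors of areas $2\pi$ and $2\pi\alpha$, where $\alpha$ is the golden ratio.
There is no quantization of order $2$ over $\{1/k\mid k\ge1\}$.
There is, however, one of infinite order over the inverses of the Fibonacci numbers $F_{2k}$.
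Indeed, $\alpha F_{2k}=F_{2k+1}-\alpha^{-2k}$, and the relation $\sqrt5F_{2k}=\alpha^{2k}-\alpha^{-2k}$ shows that $\alpha^{-2k}$ is an analytic function of $1/F_{2k}$.
\exend
\end{ex}

\begin{ex}
By Theorem~\ref{thm:B}, no closed simply connected symplectic manifold has a quantization of order $2$ over an interval.
In contrast, the symplectically aspherical manifolds with $\pi_2\ne0$ constructed by Gompf \cite{Gom} have quantizations of infinite order over $(0,1]$.
\exend
\end{ex}

\section{Round spheres and symmetric spaces}
\label{sec:symmetric}

In this section, $(M,\omega)$ is a simply connected symplectic symmetric space, and $\Aut(M)$ is its Lie group of symplectic automorphisms.
We use the theorem of Koh and Loos \cite[Theorem~1]{Koh}, \cite[Chapter~IV, Theorem~3.5]{Loo}: the space $M$ is a bundle with Euclidean fibers over a compact Riemannian symmetric subspace $Y$, onto which it retracts.

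\begin{lem}
\label{lem:sphere}
If $\omega$ is not exact, then $M$ has a symplectic symmetric subspace isomorphic to the round two-sphere.
\end{lem}
\begin{proof}
Since $M$ retracts onto $Y$, the restriction of $\omega$ to $Y$ is not zero.
It is invariant under the symmetries of $Y$, and hence parallel.
Being compact and simply connected, $Y$ is a product of irreducible symmetric spaces of compact type.
A parallel two-form on such a product is a linear combination of the K\"ahler forms of its Hermitian factors.
One of the coefficients is nonzero, and the corresponding factor contains a totally geodesic holomorphic sphere \cite{Wol}, on which $\omega$ is symplectic.
\end{proof}

\begin{lem}
\label{lem:exact}
Every discrete subgroup of $\Aut(M)$ is exact.
\end{lem}
\begin{proof}
Since $M$ is simply connected, the stabilizer of a point in $\Aut(M)$ is the group of linear maps of the tangent space which preserve the Lie triple system and the symplectic form \cite{Loo}.
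This is a real algebraic group, so it has finitely many connected components.
As $\Aut(M)$ is transitive on the connected manifold $M$, it has finitely many components too.
Almost connected groups are exact, and so are their closed subgroups \cite{KW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We have $\pi_2(X)=\pi_2(M)=H_2(M;\fZ)$, so (3) is equivalent to the vanishing of $\omega$ on $\pi_2(X)$.
The equivalence of (1), (2) and (3) then follows from Theorem~\ref{thm:B} and Lemma~\ref{lem:exact}.
Stokes' theorem gives (3)$\Rightarrow$(4), and Lemma~\ref{lem:sphere} gives (4)$\Rightarrow$(3).
Finally, an exponential symmetric space is diffeomorphic to its tangent space, so that it satisfies (3).
\end{proof}

\end{document}
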